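\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\setlist[enumerate,1]{topsep=5pt,itemsep=2pt,label=(\alph*)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tmix}{\tau_{\mathrm{mix}}}
\newcommand{\trel}{\tau_{\mathrm{rel}}}
\newcommand{\LR}{L{:}R}
\newcommand{\sm}{\setminus}
\newcommand{\one}{\boxed{1}}

\begin{document}

\title{Faster mixing of the switch chain\\ on quasimonotone graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the switch Markov chain on the perfect matchings of a quasimonotone graph with $n$ vertices, $m$ edges and maximum degree $\Delta$. Dyer and M\"uller bounded its mixing time by $O(n^7\log n)$. We show that its relaxation time is $O(n^2m)$, so that it mixes in $O(n^3m\log\Delta)=O(n^5\log n)$ steps. We then prove a log-Sobolev inequality with a constant polynomial in $\Delta$ and independent of $n$. This gives mixing time $\Delta^{O(1)}n^2\log n$, which is of optimal order for graphs of bounded degree. Both bounds are new even for monotone bipartite graphs.
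\end{abstract}

\section{Introduction}\label{sec:intro}

The switch chain is a random walk on the perfect matchings of a graph. At each step it tries to replace two edges by two others on the same four vertices. Diaconis, Graham and Holmes~\cite{DGH} introduced it to sample permutations with restricted positions, for use in statistical tests. It can be exponentially slow, even on biconvex bipartite graphs~\cite{Blumberg,Matthews}. Dyer, Jerrum and M\"uller~\cite{DJM} proved that it mixes in $O(n^7\log n)$ steps on \emph{monotone} graphs. Dyer and M\"uller~\cite{DM} obtained the same bound for the larger class of \emph{quasimonotone} graphs, which also contains the unit interval graphs. For convex bipartite graphs of degree at most $\Delta$, Blumberg~\cite{Blumberg} gave the bound $\Delta^{O(\Delta)}n^4$, and found the true order for one family, the Fibonacci permutations.

Exact counting of perfect matchings has recently been shown to be \textsf{\#P}-complete on monotone graphs and on unit interval graphs~\cite{LM1}. Approximate counting is now known to be possible in all graphs~\cite{OpenAI,LM2}, by a much more elaborate algorithm. That work does not bound the mixing time of the switch chain, and we know of no improvement on $O(n^7\log n)$ for monotone or quasimonotone graphs.

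Here we prove that, on a quasimonotone graph with $n$ vertices, $m$ edges and maximum degree $\Delta$, the relaxation time and mixing time satisfy
\begin{align*}
\trel&=O\big(n^2\min\{m,\ \Delta^4\log\Delta\}\big),\\
\tmix&=O\big(n^2\min\{nm\log\Delta,\ \Delta^{10}\log^4\!\Delta\,\log n\}\big).
\end{align*}
So the mixing time is always $O(n^5\log n)$. It is $n^{2+o(1)}$ when $\Delta=n^{o(1)}$, and $O(n^2\log n)$ when $\Delta$ is bounded. The last bound cannot be improved. It is natural to ask for $O(n^2\log n)$ with no restriction on the degree, and we have not been able to prove this.

In section~\ref{sec:cycle} we show how to switch one alternating cycle. We follow the ``mountain climbing'' idea of~\cite{DJM}, and count paths with a complementary matching, as Jerrum and Sinclair~\cite{JS} do. The new point is that this encoding can be made to lose only a constant factor, if the awkward steps are spread over several routes. In section~\ref{sec:general} we deduce the bounds for general degree. The reduction to a single cycle is an inequality which appears in Liu and Meng's account~\cite{LM2} of the algorithm of~\cite{OpenAI}. In section~\ref{sec:degree} we show that the cycles formed by an arbitrary perfect matching and a random one are short. We turn this into a log-Sobolev inequality by the method which Chen, Feng, Ju, Miao, Yin and Zhang~\cite{CFJMYZ} used for the monomer-dimer model, a form of the martingale method of Lee and Yau~\cite{LY}. Section~\ref{sec:lower} gives the lower bound.

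\subsection{Notation and definitions}\label{sec:notation}

Let $G=(V,E)$ be a simple graph with $n$ vertices and $m$ edges, in which all degrees are at most $\Delta$, where $\Delta\ge2$. Let $\Omega$ be its set of perfect matchings, which we assume is not empty. Then $m\ge n/2$ and $|\Omega|\le\Delta^{n/2}$. For $M\in\Omega$, we write $M(v)$ for the partner of $v$. We use $\oplus$ for symmetric difference and $+$ for multiset union. Degrees are always taken in $G$, and all implied constants are absolute.

We call the two sides of a bipartite graph its \emph{rows} and \emph{columns}. The graph is \emph{monotone} if the rows and the columns can be linearly ordered so that
\begin{equation}\label{eq:mono}
\text{if $xy$, $x'y'$ are edges with $x\le x'$ and $y\ge y'$, then $xy'$, $x'y$ are edges.}
\end{equation}
Two edges as in~\eqref{eq:mono} are said to \emph{cross}. This is the strong ordering of~\cite{SBS}, and is equivalent to the staircase definition used in~\cite{DGH,DJM}. A monotone ordering restricts to every induced subgraph. If there are no isolated vertices, then every neighbourhood is an interval. Indeed, if $y$ is adjacent to $x$ and $x'$, and $x<x''<x'$, then any edge at $x''$ crosses $xy$ or $x'y$. The same argument applies to the neighbourhood of a row. We refer to this property as \emph{convexity}.

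For a partition $L,R$ of $V$, let $G[\LR]$ be the bipartite graph formed by the edges between $L$ and $R$. Then $G$ is \emph{quasimonotone} if every $G[\LR]$ is monotone. This class is closed under taking induced subgraphs. For an even cycle $C$ of $G$, let $H_C$ be the bipartite graph on $V(C)$ formed by all edges of $G$ whose ends are an odd distance apart along $C$. If $G$ is quasimonotone, then $H_C$ is monotone.

\subsection{The switch chain and its mixing time}\label{sec:chain}

From $M\in\Omega$, the chain chooses $v,v'\in V$ independently and uniformly. Let $u=M(v)$ and $u'=M(v')$. If $u'v$ and $uv'$ are both edges, they replace $uv$ and $u'v'$, and otherwise the chain stays at $M$. A transition which changes $M$ is a \emph{switch}. Each switch arises from four choices of $(v,v')$, so it has probability $4/n^2$, and the uniform distribution is stationary. The holding probability is at least $\max\{1/n,\,1-\Delta/n\}$.

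Let $\trel$ be the inverse of the spectral gap, and let $\tmix$ be the time needed to reach variation distance $1/4$ from the worst starting state. For $f:\Omega\to\mathbb{R}$, put
\[
\cE(f)=\frac1{|\Omega|}\sum_{\{M,M'\}}\big(f(M)-f(M')\big)^2,
\]
where the sum is over unordered pairs which differ by a switch. The Dirichlet form of the chain is $4\cE(f)/n^2$. We write $\Var$ for variance and $\Ent(h)=\Ex[h\ln h]-\Ex h\ln\Ex h$, under the uniform distribution unless another is shown. We need three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $\Var(f)\le A\,\cE(f)$ for all $f$, then $\trel\le An^2/4$. Since all eigenvalues are at least $-1+2/n$, we also have $\tmix=O\big(\max\{\trel,n\}\ln(4|\Omega|)\big)$~\cite[Ch.~12,\,13]{LPW}.
\item\label{F2} If $\Ent(f^2)\le A\,\cE(f)$ for all $f$, and the holding probability is at least $1/2$, then $\tmix=O\big(An^2\ln\ln(16|\Omega|)\big)$~\cite[Sec.~3]{DS}.
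\item\label{F3} If $\pi$ is a distribution whose least positive probability is $\pi_*$, then every function $g$ satisfies $\Ent_\pi(g^2)\le(2+\ln(1/\pi_*))\Var_\pi(g)$~\cite[Thm.~A.1]{DS}.
\end{enumerate}

\section{Switching a single cycle}\label{sec:cycle}

From now on, $G$ is quasimonotone. A \emph{task} is a triple $(X,Y,C)$, where $X,Y\in\Omega$ and $C$ is one of the cycles of $X\oplus Y$. For each task we will find ways of moving from $X$ to $X\oplus C$ by switches. Our aim is to bound, for $k=0,1$,
\[
D_k(f)=\frac1{|\Omega|^2}\sum_{(X,Y,C)}|C|^k\,\big(f(X)-f(X\oplus C)\big)^2 .
\]

\subsection{The climbing path}\label{sec:climb}

Given a task, fix a monotone ordering of $H=H_C$. Write $C=x_0y_0x_1y_1\cdots x_{r-1}y_{r-1}$, with indices modulo $r$, so that $x_0$ is the first row and
\[
e_{2k}=x_ky_k\in X,\qquad e_{2k+1}=y_kx_{k+1}\in Y\qquad(k\in\mathbb{Z}).
\]
Let $x_s$ be the last row, where $0<s<r$. A \emph{cell} is a point $(i,j)$ of the integer rectangle
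\[
2s-2r\le i\le-1,\qquad 0\le j\le 2s-1 .
\]
It specifies one edge, $e_i$ or $e_j$, on each of the two paths of $C$ from $x_0$ to $x_s$, and we also denote it by $(e_i,e_j)$. The \emph{start} is the corner $(-1,0)$, and the \emph{finish} is the opposite corner.

Write $e_i=py$ and $e_j=xq$, where $p$ and $x$ are rows. The cell is \emph{open} if $pq$ and $xy$ are both edges of $H$. The start and finish are open, since $p=x$ there. If a cell is not open, then $e_i$ and $e_j$ do not cross. So either $p<x$ and $y<q$, and we call the cell \emph{negative}, or $p>x$ and $y>q$, and we call it \emph{positive}.

Thus the sign can be read from the two rows alone, or from the two columns alone. Consecutive edges of $C$ share a vertex, so cells at distance one never have opposite signs. Call a unit square \emph{split} if one of its diagonals joins a positive cell to a negative cell. The other two cells of a split square must be open.

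\begin{lemma}\label{lem:path}
There is a path of distinct open cells from the start to the finish, in which each step either has length one or is a diagonal of a split square.
\end{lemma}
\begin{proof}
Triangulate the rectangle by drawing one diagonal in each unit square. In a split square, join the two open cells. In any other square, choose a diagonal through a cell which is not open, if there is one. Then no edge of the triangulation joins cells of opposite signs.

The start and finish divide the boundary into two arcs. On one arc $p=x_0$ or $x=x_s$, so it has no positive cell. On the other $x=x_0$ or $p=x_s$, so it has no negative cell.

Let $U$ be the set of cells which can be reached from the start through open cells, and suppose that the finish is not in $U$. Call an edge a \emph{door} if exactly one of its ends is in $U$. The other end is then not open. Each triangle has no doors or two, and each boundary arc has an odd number. So there is a sequence of doors leading from one arc to the other, in which consecutive doors share a triangle. The ends outside $U$ of consecutive doors are equal or adjacent, so all these ends have the same sign. This is impossible.

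Hence the triangulation has a path of open cells from start to finish. Any diagonal on it lies in a split square, or in a square with four open cells. Replace each diagonal of the second kind by two unit steps, and remove any loops.
\end{proof}

We fix one such path for each task. With an open cell $(i,j)=(py,xq)$ we associate two matchings. Put $a=\lceil i/2\rceil$, $a'=\lfloor i/2\rfloor$, $b=\lfloor j/2\rfloor$ and $b'=\lceil j/2\rceil$, so that $p=x_a$, $y=y_{a'}$, $q=y_b$ and $x=x_{b'}$. Define
\begin{align*}
Z&=\big(X\sm\{x_ky_k: a\le k\le b\}\big)\cup\{y_kx_{k+1}:a\le k<b\}\cup\{pq\},\\
W&=\big(Y\sm\{y_kx_{k+1}: a'\le k<b'\}\big)\cup\{x_ky_k:a'<k<b'\}\cup\{xy\}.
\end{align*}
In words, we delete $e_i$ and $e_j$, exchange the edges between them, and add the chords $pq$ and $xy$. Both $Z$ and $W$ are perfect matchings of $G$. For a given task, $Z$ depends only on $p$ and $q$, and $W$ only on $x$ and $y$. At the start $Z=X$, and at the finish $Z=X\oplus C$.

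\begin{lemma}\label{lem:recover}
At most two tasks have an open cell with given values of $Z,W,p,q,x,y$.
\end{lemma}
\begin{proof}
We obtain $X+Y$ from $Z+W$ by replacing $pq,xy$ by $py,xq$. Then $C$ is the component which contains $py$. Deleting $py$ and $xq$ from $C$ leaves two paths, and the edges of one of these were exchanged. Once we know which, $X$ and $Y$ are determined.
\end{proof}

\subsection{Easy steps and hard steps}\label{sec:steps}

Consider a step of the path. If it changes neither $p$ nor $q$, it does not change $Z$, and we ignore it. The remaining steps of length one are called \emph{easy}. In an easy step, either $py$ is replaced by $p'y$, or $xq$ is replaced by $xq'$. Then $W$ is unchanged, and $Z$ changes by the single switch
\begin{equation}\label{eq:easy}
\{pq,\,p'y\}\to\{p'q,\,py\}\qquad\text{or}\qquad\{pq,\,xq'\}\to\{pq',\,xq\}.
\end{equation}

Now consider a diagonal step. The two edges $e_i$ occurring in the split square share a vertex, and so do the two edges $e_j$. These vertices cannot both be rows, or both be columns, since they would then fix the sign throughout the square. If they are $p$ and $q$, the step is ignored. Otherwise the step joins cells $(py,xq)$ and $(p'y,xq')$, and we call it \emph{hard}, with \emph{pivot} $xy$. The direction of a step will not matter, so we may choose the names to make $(py,xq')$ negative and $(p'y,xq)$ positive. Then
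\[
p<x<p',\qquad q<y<q'.
\]
The two cells have the same $W$, which contains $xy$. Their first matchings, $Z$ and $Z'$, differ only on these six vertices. They are joined by the two switches
\begin{equation}\label{eq:two}
\{xq',\,p'y\}\to\{xy,\,p'q'\},\qquad \{xy,\,pq\}\to\{xq,\,py\},
\end{equation}
as shown in Fig.~\ref{fig:hard}.

\begin{figure}[ht]
\[
\begin{array}{c|ccc}
Z&q&y&q'\\ \hline
p&\one&1&0\\
x&1&1&\one\\
p'&0&\one&1
\end{array}
\quad\longrightarrow\quad
\begin{array}{c|ccc}
&q&y&q'\\ \hline
p&\one&1&0\\
x&1&\one&1\\
p'&0&1&\one
\end{array}
\quad\longrightarrow\quad
\begin{array}{c|ccc}
Z'&q&y&q'\\ \hline
p&1&\one&0\\
x&\one&1&1\\
p'&0&1&\one
\end{array}
\]
\caption{A hard step, with the matching edges boxed}\label{fig:hard}
\end{figure}

The difficulty is that the first switch does not reveal the edge $pq$, and the second does not reveal $p'q'$. This costs a factor $\deg(x)$ in the congestion. We compensate by using several routes, the more so the more hard steps there can be at $x$.

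Let $S(x)$ be the set of columns which have one neighbour on $C$ strictly before $x$, and the other strictly after $x$. Then $y\in S(x)$, and $q,q'\notin S(x)$. For each $v\in S(x)$ we define a \emph{route}, which is a sequence of switches joining $Z$ and $Z'$, together with a perfect matching called its \emph{guide}.

If $v=y$, the route is~\eqref{eq:two} and the guide is $W$. If $v\ne y$, let $uv$ be the edge of $C$ at $v$ which crosses $xy$. Thus $u>x$ if $v<y$, and $u<x$ if $v>y$. By~\eqref{eq:mono}, $xv$ and $uy$ are edges. Since $u\neq x$ and $v\neq y$, the edge $uv$ is not deleted in either cell. So it lies either in $W$, or in both $Z$ and $Z'$.
\begin{enumerate}
\item If $uv\in W$, the route is~\eqref{eq:two}, and the guide is $(W\sm\{xy,uv\})\cup\{xv,uy\}$.
\item If $uv\in Z$ and $v<y$, then $uv$ also crosses $xq'$ and $py$, so $uq'$ and $pv$ are edges. The guide is $W$, and the route from $Z$ to $Z'$ is
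\begin{equation}\label{eq:four}
\begin{aligned}
\{xq',\,uv\}&\to\{xv,\,uq'\}, &\qquad \{uq',\,p'y\}&\to\{uy,\,p'q'\},\\
\{xv,\,pq\}&\to\{xq,\,pv\}, & \{pv,\,uy\}&\to\{py,\,uv\},
\end{aligned}
\end{equation}
read line by line.
\item If $uv\in Z$ and $v>y$, then $uv$ also crosses $xq$ and $p'y$, so $uq$ and $p'v$ are edges. The guide is $W$. The route leads from $Z'$ to $Z$, and is~\eqref{eq:four} with $p,q$ and $p',q'$ interchanged.
\end{enumerate}
An easy step has just one route, the switch~\eqref{eq:easy}, and its guide is $W$.

\subsection{Congestion}\label{sec:congestion}

A \emph{move} consists of a task, an easy or hard step of its path, a route for that step, and a switch $M\to M'$ on the route. Its \emph{trace} is $(M,M',W^*)$, where $W^*$ is the guide. Its \emph{named vertices} are those of $p,p',q,q',x,y,u,v$ which have been defined for it. Its \emph{type} records the kind of step and route, the position of the switch in the route, and the names of the four vertices of $M\oplus M'$, listed in a fixed order of $V$. The number of types is bounded by an absolute constant.

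For $w\in V$ and $M,W\in\Omega$, consider the components of $M\cup W$ which contain a vertex at distance at most $3$ from $w$ in $G$. Let $\ell_w(M,W)$ be the largest number of vertices in such a component.

\begin{lemma}\label{lem:decode}
The trace and type of a move determine $x$. At most $2$ moves have a given trace and a given easy type, and at most $2\deg(x)$ have a given trace and a given hard type. Each of these moves has $|C|\le8\,\ell_w(M,W^*)$, where $w$ is any vertex of $M\oplus M'$.
\end{lemma}
\begin{proof}
Every switch in~\eqref{eq:easy}, \eqref{eq:two} and~\eqref{eq:four} involves $x$ or $y$. If the guide is $W$, it contains $xy$, so we know both. In the remaining case (a), the switch involves both, and then $v=W^*(x)$ and $u=W^*(y)$ give us $W$.

For an easy step, $M=Z$ and all named vertices are now known. For a hard step, inspect the switches in~\eqref{eq:two} and~\eqref{eq:four}. In each case one of the edges $pq$, $p'q'$ lies in $M\cap M'$. Every other named vertex is on the switch, or has been found above, or equals $M(x)$ or $M(y)$. The unknown edge is determined by $M$ and its column, which is a neighbour of $x$. So there are at most $\deg(x)$ choices for the named vertices, and for each we recover $Z$ from $M$ by following the route. Lemma~\ref{lem:recover} then leaves at most two tasks. The task, the type and the named vertices determine the move.

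For the last claim, note that every named row is adjacent to $y$, and every named column to $x$. So all named vertices are within distance $3$ of $w$. An edge of $C$ lies in $M\cup W^*$ unless both its ends are named. Hence every vertex of $C$ is in the same component of $M\cup W^*$ as one of the at most eight named vertices.
\end{proof}

Let $\mu_k=\max_{M,w}\Ex\,[\ell_w(M,W)^k]$, where $W$ is uniform on $\Omega$.

\begin{lemma}\label{lem:congestion}
For every $f:\Omega\to\mathbb{R}$,
\[
D_0(f)=O\big(\min\{m,\,\Delta\mu_1\}\big)\,\cE(f),\qquad D_1(f)=O(\Delta\mu_2)\,\cE(f).
\]
\end{lemma}
\begin{proof}
Fix a task, and let $d(C)$ be the sum of the degrees of its rows. Then
\[
|E(H)|\le d(C)\le\min\{2m,\ \Delta|C|\}.
\]
Give each easy step weight $1$, and each hard step with pivot $xy$ weight $\deg(x)/|S(x)|$. An edge $pq$ of $H$ arises from at most four open cells, so there are at most $4d(C)$ easy steps. A pivot determines its unit square, so it is used at most once, and at most $|S(x)|$ hard steps have a pivot in row $x$. So the hard steps have total weight at most $d(C)$. By the Cauchy--Schwarz inequality,
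\[
\big(f(X)-f(X\oplus C)\big)^2\le5d(C)\sum_{\text{steps}}\frac{(f(Z)-f(Z'))^2}{\text{weight of the step}},
\]
where $Z$ and $Z'$ are the matchings at the two ends of the step. A route has at most four switches. Averaging over the routes of a hard step gives
\[
\big(f(Z)-f(Z')\big)^2\le\frac4{|S(x)|}\sum_{\text{routes}}\ \sum_{M\to M'}\big(f(M)-f(M')\big)^2 .
\]
Therefore
\[
\big(f(X)-f(X\oplus C)\big)^2\le5d(C)\sum_{\text{moves}}\theta\,\big(f(M)-f(M')\big)^2,
\]
where $\theta=1$ for an easy move and $\theta=4/\deg(x)$ for a hard move.

Now multiply by $|C|^k$, sum over all tasks, and group the moves by their traces. By Lemma~\ref{lem:decode}, the values of $\theta$ for a given trace sum to $O(1)$. Thus
\[
D_k(f)\le\frac{O(1)}{|\Omega|}\sum_{(M,M')}\big(f(M)-f(M')\big)^2\cdot\frac1{|\Omega|}\sum_{W^*\in\Omega}\max\,|C|^kd(C),
\]
where the maximum is over the moves with trace $(M,M',W^*)$, and is zero if there are none. For $k=0$ this maximum is at most $2m$. For $k=0,1$ it is at most $\Delta\,(8\ell_w(M,W^*))^{k+1}$, by Lemma~\ref{lem:decode} again.
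\end{proof}

\section{Rapid mixing on quasimonotone graphs}\label{sec:general}

The next lemma holds in any graph. It is taken from~\cite[Sec.~2.1]{LM2}, and we include the short proof.

\begin{lemma}\label{lem:variance}
$2\Var(f)\le D_0(f)$.
\end{lemma}
\begin{proof}
Let $X,Y$ be independent and uniform on $\Omega$, and condition on $X+Y$. Then $X$ is obtained by choosing one of the two halves of each cycle $C$, independently and uniformly. Also $f(X)$ and $f(Y)$ have the same conditional distribution. So, by the Efron--Stein inequality,
\[
\Ex\big[(f(X)-f(Y))^2\mid X+Y\big]\le4\Var\big(f(X)\mid X+Y\big)\le\sum_C\Ex\big[(f(X)-f(X\oplus C))^2\mid X+Y\big].
\]
Now take expectations.
\end{proof}

\begin{theorem}\label{thm:general}
On a quasimonotone graph, the switch chain has $\trel=O(n^2m)$ and $\tmix=O(n^3m\log\Delta)$. In particular, $\tmix=O(n^5\log n)$.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:congestion} and~\ref{lem:variance} give $\Var(f)=O(m)\,\cE(f)$. Apply~\ref{F1}, using $|\Omega|\le\Delta^{n/2}$.
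\end{proof}

So far we have used the hypothesis on $G$ only through the graphs $H_C$. Hence Theorem~\ref{thm:general} holds for every graph in which $H_C$ is monotone for all even cycles $C$. This hereditary class contains all graphs whose blocks are quasimonotone. It is strictly larger than the class of quasimonotone graphs, since not all trees are monotone.

\section{Graphs of small degree}\label{sec:degree}

We now bound $\mu_1$ and $\mu_2$ by polynomials in $\Delta$. The bounds must hold when one of the two matchings is arbitrary, so we may apply switches only to the other.

\subsection{The length of an alternating cycle}\label{sec:length}

\begin{lemma}\label{lem:layers}
Let $w$ be a vertex of a monotone or quasimonotone graph with degrees at most $\Delta$. Then at most $2\Delta$ vertices lie at any given finite distance from $w$. If the graph is connected and monotone, and $w$ is its first row, then distance from $w$ is nondecreasing along the order of the columns.
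\end{lemma}
\begin{proof}
Consider first a connected monotone graph, and let $B_d$ be the ball of radius $d$ about $w$. Suppose that a row $x$ lies between two rows of $B_d$. Join these rows by a walk formed from two shortest paths to $w$. Either the walk visits $x$, or one of its columns has neighbours on both sides of $x$. That column is in $B_{d-1}$, and is adjacent to $x$ by convexity. So $x\in B_d$. Thus the rows of $B_d$ form an interval, and similarly so do its columns.

At most $\Delta$ vertices are at distance $1$. Let $d\ge1$, and suppose by symmetry that the vertices at distance $d+1$ are rows. Each comes before or after all rows of $B_d$. If it comes before, its edge to $B_d$ crosses any edge of $B_d$ at the first column of $B_d$, so it is adjacent to that column. If it comes after, it is adjacent to the last column of $B_d$. So there are at most $2\Delta$ of them.

If $w$ is the first row, any edge at $w$ crosses any edge at the first column. So $w$ is adjacent to the first column, and the columns of each ball form an initial interval.

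Finally, in a quasimonotone graph, let $L$ be the set of vertices at even distance from $w$, and let $R=V\sm L$. Distances from $w$ are the same in $G[\LR]$ as in $G$, so we may apply the above to the component of $w$ in $G[\LR]$.
\end{proof}

Fix $Z\in\Omega$ and $v\in V$. Say that $v$ is \emph{extreme} for $W\in\Omega$ if $v$ lies on a cycle $C$ of $Z\oplus W$, and $H_C$ has a monotone ordering in which $v$ is the first row. In that case, let $\rho(W)$ be the greatest distance in $H_C$ from $v$ to a column. This is odd, and Lemma~\ref{lem:layers} gives
\begin{equation}\label{eq:length}
|C|\le2\Delta(\rho(W)+1).
\end{equation}
For odd $d$, let $a_d$ be the probability that $v$ is extreme for a uniform $W$, with $\rho(W)\ge d$.

\begin{lemma}\label{lem:cut}
Let $\kappa=6\Delta^2$. Then $a_d\le\kappa\,e^{-(d-5)/(4\kappa)}$ for all odd $d\ge5$.
\end{lemma}
\begin{proof}
Let $v$ be extreme for $W$, and let $d$ be odd with $5\le d\le\rho(W)$. We will shorten $C$ by one switch in $W$. Fix a monotone ordering of $H=H_C$ with $v$ first, and let $\dist$ denote distance from $v$ in $H$. Write $C=x_0y_0\cdots x_{r-1}y_{r-1}$, where $x_0=x_r=v$, $x_ty_t\in W$ and $y_tx_{t+1}\in Z$.

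Let $k$ be the least index with $\dist(y_k)\ge d$. Then $\dist(y_k)=d$, and $y_k$ comes after all of $y_0,\ldots,y_{k-1}$, by Lemma~\ref{lem:layers}. Let $z$ be the first neighbour of $y_k$ in $H$. Since $y_k$ is not adjacent to $v$, we have $z>v$ and $k\le r-2$. Let $j\le r-1$ be the greatest index with $x_j\ge z$. Then $j\ge k+1$, since $x_{k+1}$ is a neighbour of $y_k$.

For $j\le t\le r-1$ we have $x_{t+1}<z$, and hence $y_t<y_k$. Otherwise $x_{t+1}y_t$ would cross $zy_k$, and $x_{t+1}$ would be an earlier neighbour of $y_k$. In particular $x_jy_j$ crosses $zy_k$, so $x_j$ is adjacent to $y_k$. By convexity,
\begin{equation}\label{eq:span}
\text{$x_j$ is adjacent to every column from $y_j$ to $y_k$.}
\end{equation}
It follows that $\dist(y_j)\in\{d-2,d\}$. So $y_0<y_j$, since $\dist(y_0)=1$.

Let $h$ be the least index with $y_h\ge y_j$. Then $1\le h\le k$ and $y_{h-1}<y_j<y_h\le y_k$. So $x_hy_j$ is an edge by convexity, and $x_jy_h$ is an edge by~\eqref{eq:span}. Let
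\[
W'=\big(W\sm\{x_hy_h,\,x_jy_j\}\big)\cup\{x_hy_j,\,x_jy_h\}.
\]
The cycle of $Z\oplus W'$ through $v$ is
\[
C'=x_0y_0\cdots y_{h-1}x_h\,y_jx_{j+1}\cdots y_{r-1}.
\]
Now $H_{C'}$ is an induced subgraph of $H$ which contains $v$ and $y_j$. So $v$ is extreme for $W'$, and $\rho(W')\ge d-2$.

We count the pairs $(W,d)$ which lead to a given $W'$. All columns of $C'$ come before $y_k$. So, by~\eqref{eq:span}, fewer than $\Delta$ of them come after $y_j$. By Lemma~\ref{lem:layers}, fewer than $\Delta$ columns are then further than $y_j$ from $v$ in $H_{C'}$. This property does not refer to the ordering. Since at most $2\Delta$ columns are at any one distance, at most $3\Delta$ columns have it. Given $y_j$, there are at most $\Delta$ choices for $x_j$. Then $x_h=W'(y_j)$ and $y_h=W'(x_j)$, so $W$ is determined, and there are two choices for $d$. Thus at most $\kappa$ pairs lead to $W'$.

For odd $d\ge3$, put $b_d=a_d+a_{d+2}+\cdots$. We have shown that
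\[
b_d\le\kappa\,a_{d-2}=\kappa\,(b_{d-2}-b_d)\qquad(d\ge5).
\]
So $b_5\le\kappa$ and $b_d\le b_{d-2}/(1+1/\kappa)$. The lemma follows, since $a_d\le b_d$ and $\ln(1+1/\kappa)\ge1/(2\kappa)$.
\end{proof}

\begin{lemma}\label{lem:tail}
There is an integer $\lambda=O(\Delta^3\log\Delta)$, depending only on $\Delta$, such that
\[
\Pr\big(\ell_w(Z,W)>t\lambda\big)\le2^{-t}\qquad(t=1,2,\ldots)
\]
for all $Z\in\Omega$ and $w\in V$, where $W$ is uniform. Hence $\mu_1=O(\lambda)$ and $\mu_2=O(\lambda^2)$.
\end{lemma}
\begin{proof}
Let $\lambda=\lceil c\,\Delta^3\ln\Delta\rceil$, for a large constant $c$. Let $j$ be the largest odd integer with $2\Delta(j-1)\le t\lambda$, so $j\ge5$. Suppose that $\ell_w(Z,W)>t\lambda$. Take a cycle $C$ which attains this value, and let $v$ be the first row in a monotone ordering of $H_C$. Then $v$ is extreme, and $d=\rho(W)\ge j$ by~\eqref{eq:length}. Also $v$ is within distance $d+4$ of $w$ in $G$, so there are at most $2\Delta(d+5)$ choices for $v$, by Lemma~\ref{lem:layers}. By Lemma~\ref{lem:cut}, the probability is at most
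\[
\sum_{d\ge j}2\Delta(d+5)\,\kappa\,e^{-(d-5)/(4\kappa)}=O\big(\Delta\kappa^3e^{-j/(8\kappa)}\big)=O\big(\Delta^{7-ct/96}\big).
\]
This is at most $2^{-t}$ when $c$ is large enough, since $\Delta\ge2$.
\end{proof}

\begin{corollary}\label{cor:marginal}
If an edge lies in some perfect matching, then it lies in a uniform perfect matching with probability at least $\Delta^{-\lambda}/2$.
\end{corollary}
\begin{proof}
Let $e\in Z\in\Omega$. For at least half of all $W\in\Omega$, the component of $Z\cup W$ containing $e$ has at most $\lambda$ vertices. Replace the edges of $W$ on this component by those of $Z$. This gives a perfect matching containing $e$. To recover $W$, it is enough to list its edges in order around the component, starting from $e$. Each has at most $\Delta$ possibilities, so there are at most $\sum_{k\le\lambda/2}\Delta^k\le\Delta^\lambda$ lists.
\end{proof}

\subsection{A log-Sobolev inequality}\label{sec:lsi}

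For $v\in V$, let $\Ex[f^2\mid M(v)]$ be the conditional expectation of $f(M)^2$ given the partner of $v$, where $M$ is uniform.

\begin{lemma}\label{lem:local}
There is a number $B=O(\Delta^{10}\log^4\!\Delta)$, depending only on $\Delta$, such that
\[
\sum_{v\in V}\Ent\big(\Ex[f^2\mid M(v)]\big)\le B\,\cE(f).
\]
\end{lemma}
\begin{proof}
Fix $v$. Let $\pi$ be the distribution of $M(v)$, and put $g(u)=\Ex[f^2\mid M(v)=u]^{1/2}$. By~\ref{F3} and Corollary~\ref{cor:marginal},
\[
\Ent_\pi(g^2)=O(\lambda\log\Delta)\Var_\pi(g).
\]

Let $X,Y$ be independent and uniform. Let $C_v$ be the cycle of $X\oplus Y$ through $v$, or the empty set if there is none. Condition on $X(v)=u$ and $Y(v)=u'$. The map $(X,Y)\mapsto(X\oplus C_v,\,Y\oplus C_v)$ is a bijection onto the pairs with $X(v)=u'$ and $Y(v)=u$. So $X\oplus C_v$ is uniform among the perfect matchings containing $vu'$. The triangle inequality in $L^2$ gives
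\[
\big(g(u)-g(u')\big)^2\le\Ex\big[(f(X)-f(X\oplus C_v))^2\mid X(v)=u,\ Y(v)=u'\big].
\]
Averaging over $u$ and $u'$, we have $2\Var_\pi(g)\le\Ex[(f(X)-f(X\oplus C_v))^2]$.

When we sum over $v$, each cycle $C$ is counted $|C|$ times. So the sum in the lemma is $O(\lambda\log\Delta)\,D_1(f)$. By Lemmas~\ref{lem:congestion} and~\ref{lem:tail}, this is $O(\Delta\lambda^3\log\Delta)\,\cE(f)$.
\end{proof}

\begin{theorem}\label{thm:lsi}
If $G$ is quasimonotone with degrees at most $\Delta$, then $\Ent(f^2)\le\frac14B\,\cE(f)$ for all $f:\Omega\to\mathbb{R}$.
\end{theorem}
\begin{proof}
We use induction on $n$, with $\Delta$ fixed. There is nothing to prove if $n\le2$, so let $n\ge4$. For each $v$, the chain rule for entropy gives
\[
\Ent(f^2)=\Ex\big[\Ent(f^2\mid M(v))\big]+\Ent\big(\Ex[f^2\mid M(v)]\big).
\]
Given $M(v)=u$, the rest of $M$ is a uniform perfect matching of the quasimonotone graph obtained by deleting $u$ and $v$. So, by induction, the first term is at most $\frac14B\,\cE_v(f)$, where $\cE_v(f)$ is the part of $\cE(f)$ coming from switches which do not involve $v$. Every switch involves four vertices, so $\sum_v\cE_v(f)=(n-4)\cE(f)$. Averaging over $v$ and using Lemma~\ref{lem:local},
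\[
\Ent(f^2)\le\frac{n-4}{n}\cdot\frac B4\,\cE(f)+\frac Bn\,\cE(f)=\frac B4\,\cE(f).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:degree}
On a quasimonotone graph with maximum degree $\Delta\ge2$, the switch chain has
\[
\trel=O(n^2\Delta^4\log\Delta),\qquad \tmix=O(\Delta^{10}\log^4\!\Delta\cdot n^2\log n).
\]
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:congestion}, \ref{lem:variance} and~\ref{lem:tail} give $\Var(f)=O(\Delta\lambda)\,\cE(f)$, and the first bound follows from~\ref{F1}. If $\Delta\le n/2$, the holding probability is at least $1/2$. Then the second bound follows from Theorem~\ref{thm:lsi} and~\ref{F2}, since $\ln\ln(16|\Omega|)=O(\log n)$. If $\Delta>n/2$, it is weaker than Theorem~\ref{thm:general}.
\end{proof}

\section{A lower bound}\label{sec:lower}

The dependence on $n$ in Theorem~\ref{thm:degree} is best possible, as a familiar example shows.

\begin{example}\label{ex:cube}
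Let $G$ be the disjoint union of $k=n/4$ four-cycles. This graph is monotone, with $\Delta=2$. Its perfect matchings correspond to vectors $\xi\in\{-1,1\}^k$, and a step changes any given coordinate with probability $4/n^2$. The eigenvalues are $1-8j/n^2$, for $0\le j\le k$, so $\trel=n^2/8$.

Start from $(1,\ldots,1)$, and put $\phi=\sum_i\xi_i$. After $t$ steps, $\Ex\phi=k(1-8/n^2)^t$. For $i\ne j$ we have $\Ex[\xi_i\xi_j]=(1-16/n^2)^t\le\Ex\xi_i\,\Ex\xi_j$, so $\phi$ has variance at most $k$. In equilibrium, $\phi$ has mean $0$ and variance $k$. By Chebyshev's inequality, the two distributions are at variation distance at least $1/2$ while $k(1-8/n^2)^t\ge4\sqrt k$. Thus $\tmix\ge(\frac1{16}-o(1))\,n^2\ln n$.
\end{example}

\begin{corollary}\label{cor:tight}
Fix $\Delta\ge2$. Over all quasimonotone graphs with at most $n$ vertices and degrees at most $\Delta$, the largest relaxation time of the switch chain is of order $n^2$, and the largest mixing time is of order $n^2\log n$. The same is true for monotone graphs.
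\end{corollary}

For unbounded degree, the worst relaxation time lies between $\Omega(n^2)$ and $O(n^4)$, and the worst mixing time between $\Omega(n^2\log n)$ and $O(n^5\log n)$. We know of no quasimonotone graph on which the chain is slower in order than in Example~\ref{ex:cube}. The factor $m$ lost in Theorem~\ref{thm:general} is the total weight of one climbing path, so a better bound would seem to need a different way of switching long cycles in dense graphs.

\end{document}
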